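\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\1{{\mathbf 1}}
\newcommand{\per}{\mathop{\rm per}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\var}{\mathop{\rm var}\nolimits}
\newcommand{\cov}{\mathop{\rm cov}\nolimits}

\begin{document}

\begin{center}
{\large\sc Mixing properties of the symmetric exclusion process\\ observed in a finite window}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
We consider the stationary symmetric simple exclusion process on $\Z^d$ and record the occupation of finitely many sites over time. We prove that this record is absolutely regular ($\beta$-mixing) if and only if $d\geq2$. The mixing coefficients have the exact order $(\log n)^{-1/2}$ for $d=2$ and $n^{1-d/2}$ for $d\geq3$. The proof bounds the transition probabilities of any number of particles by permanents, which reduces the problem to a square sum of one-particle probabilities. As an application, the late record can tell two independent initial configurations apart if and only if $d\leq2$.

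\bigskip
\noindent{\sl 2020 Mathematics Subject Classification:} Primary 60K35; secondary 60G10, 37A25.\\
{\sl Short title:} Absolute regularity of symmetric exclusion.

\section{Introduction}

The symmetric simple exclusion process is the basic model of a lattice gas with a conserved number of particles; see \citet[Chapter~VIII]{Lig85}. Its distribution at a single time is well understood. Rates of convergence on $\Z^d$ were obtained by \citet{FGL00} and \citet{BCP21}. For convergence in total variation on finite graphs see \citet{Oli13} and \citet{HKS26}. The fluctuations of the occupation time of a site were determined by \citet{Kip87}.

Less is known about the dependence between whole stretches of time. In the theory of random walks in dynamic environments, exclusion is the standard example of slow and non-uniform mixing, and it fails the cone-mixing condition; see \citet{AHR10} and \citet{ASV13}. Decoupling inequalities such as that of \citet{BT18} apply to monotone events and require a change of the density.

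This leaves the question whether the time series obtained by watching finitely many sites satisfies the classical mixing conditions. Absolute regularity, also called the weak Bernoulli property, is of particular interest. It allows one to replace the entire remote past by an independent copy, and it underlies the filtering theory of \citet{TvH14}. For simple random walk in random scenery, with steps and colors both recorded, \citet{HS97} showed that it holds exactly when $d\geq5$, that is, when the past and the future of the walk meet finitely often. For exclusion, the corresponding argument counts the particles and holes seen both before time~$0$ and after time~$n$. It gives $\beta(n)=O(n^{2-d/2})$ for $d\geq5$ and nothing for $d\leq4$, where the expected count is infinite. We know of no earlier proof even of strong mixing for $d=2,3,4$, and of no result or printed conjecture on the true order of the coefficients.

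We answer the question in all dimensions. Absolute regularity holds as soon as $d\geq2$, and for $d\geq5$ the bound just mentioned is too large by a factor~$n$. The case $d=2$ is the most delicate one, since there every particle seen in the future has already been seen in the past.

Our method replaces a sum of matching probabilities by the square root of the sum of their squares. Criteria of this Hilbert--Schmidt type are classical for Gaussian processes \citep[Chapter~IV]{IR78}, and second moment calculations for a hidden matching appear in the broken sample problem \citep{BH05}. To carry them over to interacting particles we combine Liggett's comparison inequality with the capacity inequality of \citet{Gur08}. Kernel bounds for a fixed number of exclusion particles are due to \citet{Lan05}. Here we need all particle numbers at once, and graphs that change in time.

Section~\ref{S2} contains the model, the method and the main theorems. Section~\ref{S3} treats a testing problem. The proofs are in Section~\ref{S4}, and Section~\ref{S5} supplies the inequalities used there.

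\section{Main results}\label{S2}

\subsection{The model}

Attach independent Poisson processes on $\R$ of rate one to the nearest-neighbor edges of~$\Z^d$, and call their points \emph{rings}. At time~$0$ put the label~$x$ at the site~$x$. At each ring the labels at the two ends of the edge are exchanged. This \emph{stirring process} defines the positions of all labels at all times $t\in\R$. A single label performs a simple random walk, forward as well as backward in time. We write $p_t(x,y)$ for its transition function and $P_t$ for its semigroup.

Fix $\rho\in(0,1)$. Independently of the rings, give the labels i.i.d.\ Bernoulli$(\rho)$ colors $\xi(x)$, and let $\eta_t(z)$ be the color of the label at~$z$ at time~$t$. Then $(\eta_t)_{t\in\R}$ is the stationary exclusion process with density~$\rho$. For a finite non-empty set $\Lambda\subset\Z^d$, the \emph{record} is
\[
Z_t=(\eta_t(z))_{z\in\Lambda},\qquad t\in\R.
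\]

Let $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. For $\sigma$-algebras $\mathcal A$ and $\mathcal B$, the coefficient $\beta(\mathcal A,\mathcal B)$ is the distance $d_{TV}$ between their joint law and the product of their marginal laws, and $\alpha(\mathcal A,\mathcal B)=\sup|P(A\cap B)-P(A)P(B)|$ over $A\in\mathcal A$, $B\in\mathcal B$. For real $n\geq1$ put
\begin{align*}
\beta(n)&=\beta\big(\sigma(Z_t\colon t\leq0),\ \sigma(Z_t\colon t\geq n)\big),\\
\beta^*(n)&=\beta\big(\sigma(\eta_t\colon t\leq0),\ \sigma(Z_t\colon t\geq n)\big),
\end{align*}
and define $\alpha(n)$ like $\beta(n)$. These functions are non-increasing and $2\alpha\leq\beta\leq\beta^*$. The record is absolutely regular if $\beta(n)\to0$, and strongly mixing if $\alpha(n)\to0$. By the Markov property, the first argument in $\beta^*(n)$ may be replaced by $\sigma(\eta_0)$.

\subsection{A criterion for hidden permutations}

Call a random permutation $\Pi$ of $\Z^d$ \emph{admissible} if it is a composition of finitely many independent permutations, each of which is either deterministic or obtained by stirring on a fixed subgraph of $\Z^d$ for a fixed time. Let $\kappa(x,y)=P(\Pi x=y)$.

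\begin{prop}\label{P1}
Let $\Pi$ be admissible and independent of $\xi$. For finite $U,V\subset\Z^d$,
\[
\beta\big(\sigma(\xi(\Pi x)\colon x\in U),\ \sigma(\xi(y)\colon y\in V)\big)
\leq4\Big(\sum_{x\in U}\sum_{y\in V}\kappa(x,y)^2\Big)^{1/2}.
\]
\end{prop}

The counting argument from the introduction bounds the left-hand side by $\sum_{x\in U,y\in V}\kappa(x,y)$. Proposition~\ref{P1} remains useful when $\Pi U$ and $V$ overlap heavily.

\subsection{Absolute regularity of the record}

Let $\tau$ be the hitting time of $\Lambda$ for the random walk. The window enters our bounds only through
\[
m(t)=\sum_{z\in\Z^d}P_z(\tau\leq t),
\]
the expected number of labels that visit $\Lambda$ during $[0,t]$. The argument has three phases.

\medskip\noindent{\bf Phase 1.} Going forward from time~$n$, we reveal the trajectory of each label from its first visit to $\Lambda$ onward. We do the same backward from time~$0$. Each half of the record is then a function of a sequence of i.i.d.\ colors.

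\medskip\noindent{\bf Phase 2.} The two sequences are linked by a permutation that is still hidden. It is conditionally admissible, so Proposition~\ref{P1} applies.

\medskip\noindent{\bf Phase 3.} We estimate the transition function of one hidden label that moves among the revealed ones. In mean square it decays like $p_t$, provided that the revealed labels fill only a small part of a ball of radius~$\sqrt t$.

\medskip
The last requirement is the following condition, with parameters $\varepsilon,\delta\in(0,1)$.
\begin{itemize}
\item[{\bf (A1)}] \quad $m(t)\leq\delta\,t^{d/2}$ for all $t\geq n^{1-\varepsilon}$.
\end{itemize}

\begin{thm}\label{T1}
Let $d\geq2$ and $\varepsilon\in(0,1)$. There are $\delta>0$ and $C<\infty$, depending only on $d$ and $\varepsilon$, such that for all $\rho$, and all $\Lambda$ and $n\geq1$ satisfying {\rm(A1)},
\[
\beta(n)^2\leq C\int_n^\infty\frac{m(t)^2}{t^{d+1}}\,dt
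\qquad\text{and}\qquad
\beta^*(n)^2\leq C\int_n^\infty\frac{m(t)}{t^{d/2+1}}\,dt .
\]
\end{thm}

\begin{rem}
A label that visits a site by time $t$ spends there, on average, a time of at least $\int_0^tp_s(0,0)\,ds$ before time~$2t$. Each site holds one label at a time. Hence
\begin{equation}\label{mt}
m(t)\leq\frac{2|\Lambda|\,t}{\int_0^tp_s(0,0)\,ds}
=\begin{cases}O(t/\log t),&d=2,\\ O(t),&d\geq3,\end{cases}
\end{equation}
as $t\to\infty$. So for a fixed window and $d\geq2$, (A1) holds for all large~$n$.
\end{rem}

\begin{rem}
Theorem~\ref{T1} also covers large windows. Let $d\geq3$ and $\Lambda=[-R,R]^d$ with $R\geq1$. A label that enters $\Lambda$ spends, on average, a positive fraction of the next $R^2$ time units in $[-2R,2R]^d$. This gives $m(t)\leq CR^{d-2}(t+R^2)$. For every $a>2$ we obtain
\[
\beta(n)\leq C_{a,d}\,(R^2/n)^{d/2-1}\qquad\text{for all } n\geq R^{a}.
\]
This decouples arbitrary events in two half-infinite space-time cylinders, with no monotonicity assumption and no change of density.
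\end{rem}

For a fixed window the bounds are sharp. We write $\asymp$ for equality up to positive constant factors, which may depend on $d$, $\rho$ and $\Lambda$.

\begin{thm}\label{T2}
The record is absolutely regular if and only if $d\geq2$. For $n\geq2$,
\begin{itemize}
\item[(i)] if $d\geq3$, then $\alpha(n)\asymp\beta(n)\asymp n^{1-d/2}$;
\item[(ii)] if $d=2$, then $\beta(n)\asymp(\log n)^{-1/2}$;
\item[(iii)] if $d=1$, then $\beta(n)=1$, and $\inf_n\alpha(n)>0$.
\end{itemize}
\end{thm}

If the past of the whole system is known, the critical dimension changes.

\begin{thm}\label{T3}
For $n\geq2$, we have $\beta^*(n)\asymp n^{1/2-d/4}$ if $d\geq3$, and $\beta^*(n)=1$ if $d\leq2$.
\end{thm}

\begin{rem}
In the plane the record forgets its own past but never forgets the initial configuration. It matters here that the colors are discrete: with uniform colors on $[0,1]$, recurrence would give $\beta(n)=1$. For $d=2$ our proofs place $\alpha(n)$ between the orders $(\log n)^{-1}$ and $(\log n)^{-1/2}$. We do not determine its exact order.
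\end{rem}

\section{An application to testing}\label{S3}

Suppose that the system was started from one of two known configurations $\eta$ and $\eta'$, and that we have to decide which one from the record $(Z_t)_{t\geq n}$. This is the analogue for exclusion of the problem of distinguishing sceneries studied by \citet{BK96}. Let $D_n(\eta,\eta')$ be the total variation distance between the two laws of $(Z_t)_{t\geq n}$. The smallest possible sum of the two error probabilities is $1-D_n(\eta,\eta')$.

\begin{prop}\label{P2}
Let $\eta$ and $\eta'$ be independent, each with i.i.d.\ Bernoulli$(\rho)$ coordinates.
\begin{itemize}
\item[(i)] If $d\leq2$, then almost surely $D_n(\eta,\eta')=1$ for all $n$.
\item[(ii)] If $d\geq3$, then $E D_n(\eta,\eta')\asymp n^{1/2-d/4}$ for $n\geq2$, and $D_n(\eta,\eta')\to0$ almost surely.
\end{itemize}
\end{prop}

For $d\leq2$ a single site therefore yields a test without error, however late the observation begins. For $d\geq3$ no test is asymptotically better than guessing. By the theorem of \citet{Gol79}, $D_n\to0$ is equivalent to the existence of a coupling under which the two records coincide after an almost surely finite time. Such a coupling thus exists for $d\geq3$, although $\eta$ and $\eta'$ differ on a set of positive density.

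\section{Proofs of the main results}\label{S4}

For an edge $e=\{z,z'\}$ with a fixed orientation, let $\nabla_ef=f(z')-f(z)$. We use the standard bounds
\begin{equation}\label{hk}
\begin{gathered}
p_t(x,y)\leq Ct^{-d/2},\qquad |\nabla_ep_t(x,\cdot)|\leq Ct^{-(d+1)/2},\\
\sum_e(\nabla_ep_t(x,\cdot))^2\leq Ct^{-d/2-1},
\end{gathered}
\end{equation}
and $p_t(x,y)\geq c_At^{-d/2}$ for $t\geq1$ and $|x-y|\leq A\sqrt t$. Moreover,
\begin{equation}\label{energy}
\int_0^\infty\sum_e(\nabla_ep_t(x,\cdot))^2dt\leq\frac12,\qquad
\int_0^\infty\sum_x(\nabla_ep_t(x,\cdot))^2dt\leq\frac12 .
\end{equation}
The first inequality follows by differentiating $\sum_yp_t(x,y)^2$, and the second from the first by translation invariance.

\subsection{Proof of Proposition~\ref{P1}}

The functions
\[
\chi_A(\xi)=\prod_{x\in A}\frac{\xi(x)-\rho}{\sqrt{\rho(1-\rho)}},\qquad A\text{ finite},
\]
are orthonormal. The vectors $(\xi(\Pi x))_{x\in U}$ and $(\xi(y))_{y\in V}$ both have i.i.d.\ coordinates. Expand the density of their joint law with respect to the product law in the basis $\chi_A\otimes\chi_B$, where $A\subset U$ and $B\subset V$. The coefficients are
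\[
E[\chi_{\Pi A}(\xi)\chi_B(\xi)]=P(\Pi A=B).
\]
Write $\beta$ for the coefficient to be bounded and $H^2=\sum_{x\in U,y\in V}\kappa(x,y)^2$. The Cauchy--Schwarz inequality, Parseval's identity and Lemma~\ref{Lper} give
\[
4\beta^2\leq\sum_{k\geq1}\sum_{|A|=|B|=k}P(\Pi A=B)^2
\leq\sum_{k\geq1}e^{2k}\sum_{|A|=|B|=k}(\per\kappa_{A,B})^2 .
\]
A permanent is a sum of $k!$ products. Therefore
\[
\sum_{|A|=|B|=k}(\per\kappa_{A,B})^2\leq k!\sum_{|A|=|B|=k}\ \sum_{\pi\colon A\to B}\ \prod_{x\in A}\kappa(x,\pi x)^2\leq H^{2k},
\]
where $\pi$ runs over bijections. The last step holds because each product occurs $k!$ times in the expansion of $H^{2k}$.

If $e^2H^2\leq1/2$, we obtain $4\beta^2\leq2e^2H^2$. Otherwise $\beta\leq1\leq\sqrt2\,eH$. In both cases $\beta\leq4H$. \qed

\subsection{Proof of Theorem~\ref{T1}}

In this subsection, constants depend only on $d$ and $\varepsilon$.

Let $I_t$ be the set of positions at time~$t$ of the labels that have visited $\Lambda$ during $[0,t]$. Then $\Lambda\subset I_t$, $P(z\in I_t)=P_z(\tau\leq t)$ and $E|I_t|=m(t)$. Let $\sum_y^{\partial}$ denote summation over the edges between $\Lambda$ and $\Lambda^c$, with $y$ the outer endpoint. The size of $I_t$ grows by one when such an edge rings and $y\notin I_{t-}$. Hence
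\begin{equation}\label{mprime}
m(t)=|\Lambda|+\int_0^t{\sum_y}^{\partial}P_y(\tau>s)\,ds .
\end{equation}

We realize the stirring on $(0,\infty)$ with two independent families $N^1$, $N^2$ of rate one Poisson processes. Call an edge \emph{exposed} at time~$t$ if it meets $I_{t-}$. An edge uses $N^1$ while it is exposed and $N^2$ otherwise. This choice is predictable. So the rings actually used are independent rate one Poisson processes, and those after time~$t$ are independent of the $\sigma$-algebra $\F_t$ generated by $N^1$ and $N^2$ up to time~$t$.

Let $\HH=\sigma(N^1)$. The sets $I_t$, and the trajectories of the labels from their first visit to $\Lambda$ onward, are $\HH$-measurable. Only finitely many exposed rings occur in bounded time. Given $\HH$, they act as deterministic transpositions, and between them the labels are stirred on the graph of unexposed edges. The permutation of labels over a bounded time interval is thus conditionally admissible, and so is its inverse.

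Define
\[
\varphi_t^x(z)=P(\text{label $x$ is at $z$ at time $t$}\mid\HH)\;\1(z\notin I_t).
\]
This is $\F_t$-measurable, and its sums over $x$ and over $z$ are at most~$1$. We treat two cases together: either $S$ is a single site and $\gamma=d$, or $S=\Z^d$ and $\gamma=d/2$. Put
\[
\psi_t(z)=\sum_{x\in S}\varphi_t^x(z)^2\leq1,\qquad w(t)=\sup_zE\psi_t(z).
\]

For $s<t$, let $X(z)$ be the position at time~$s$ of the label that is at $z$ at time~$t$. Given $\HH$, the motions before and after time $s$ are independent. Hence $\varphi^x_t(z)\leq E[\varphi^x_s(X(z))\mid\HH]$, and Jensen's inequality yields
\begin{equation}\label{jensen}
E[\psi_t(z)\1_G]\leq E[\psi_s(X(z))\1_G]\qquad\text{for all }G\in\HH .
\end{equation}
The backward path from $z$ to $X(z)$ is a random walk independent of $\F_s$. It follows that
\begin{equation}\label{sub}
E\psi_t\leq P_{t-s}E\psi_s,\qquad E\psi_t(z)\leq w(s)\,P_z(\tau>t-s),
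\end{equation}
where the second inequality uses $G=\{z\notin I_t\}$. In particular, $w$ is non-increasing.

\begin{lem}\label{Lheat}
There is $\delta=\delta(d,\varepsilon)>0$ such that {\rm(A1)} implies $w(t)\leq Ct^{-\gamma}$ for all $t\geq n/2$.
\end{lem}

\begin{proof}
Let $t\geq t_0:=n^{1-\varepsilon}$.

{\it Step 1: a martingale bound.} The function $\varphi^x_r$ follows the heat equation along unexposed edges. When an exposed edge rings, the values at its two ends are exchanged and any value that lands in $\Lambda$ is deleted.

Fix $z_0$, put $q_r=p_{t-r}(z_0,\cdot)$, and consider $\sum_zq_r(z)\varphi^x_r(z)$ for $0\leq r\leq t$. Between rings its derivative is $\sum_{e\text{ exposed}}\nabla_eq_r\nabla_e\varphi_r^x$. An exchange on $e$ adds $-\nabla_eq_r\nabla_e\varphi^x_{r-}$, and a deletion can only decrease it. Consequently
\[
0\leq\varphi^x_t(z_0)\leq p_t(z_0,x)-\sum_e\int_0^t\1(e\text{ exposed})\,\nabla_eq_r\,\nabla_e\varphi^x_{r-}\,(dN^1_e(r)-dr).
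\]
We square, take expectations and sum over $x\in S$. This gives
\begin{equation}\label{mart}
E\psi_t(z_0)\leq Ct^{-\gamma}+\int_0^t\sum_eg_r(e)\,(\nabla_ep_{t-r}(z_0,\cdot))^2\,dr .
\end{equation}
Here we used that $\varphi_r^x$ vanishes on $I_r$, and for $e=\{z,z'\}$ we have set
\[
g_r(e)=E[\psi_r(z)\1(z'\in I_r)]+E[\psi_r(z')\1(z\in I_r)].
\]

{\it Step 2: the times $r\leq t/2$.} If $S$ is a single site, then $\sum_eg_r(e)\leq2d$. If $S=\Z^d$, then $g_r(e)\leq2$. In both cases (\ref{hk}) shows that these times contribute at most $Ct^{-\gamma}$ to (\ref{mart}).

{\it Step 3: the times $r\in[t/2,t]$.} We apply (\ref{jensen}) to the interval $[s,r]$ with $s=r-t/4\geq t/4$. If $z'\in I_r$, then either the backward path from $z'$ visits $\Lambda$ during $[s,r]$, or $X(z')\in I_s$.

The first event depends only on the rings after time $s$, as does $X(z)$. Its contribution to $E[\psi_r(z)\1(z'\in I_r)]$ is at most $w(t/4)P_{z'}(\tau\leq t)$. By Lemma~\ref{Ltwo}(i), applied conditionally on $\F_s$, the second event contributes at most
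\[
E\Big[\big(P_{t/4}\psi_s(z)+P_{t/4}\psi_s(z')\big)\big(P_{t/4}\1_{I_s}(z)+P_{t/4}\1_{I_s}(z')\big)\Big].
\]
Both factors are at most~$2$, and the second is at most $Ct^{-d/2}|I_s|\leq Ct^{-d/2}|I_t|$. Lemma~\ref{Ltwo}(ii) and (A1) give $P(|I_t|>3\delta t^{d/2})\leq\exp(-\delta t^{d/2})$. Therefore
\begin{equation}\label{g}
g_r(e)\leq w(t/4)\big(P_z(\tau\leq t)+P_{z'}(\tau\leq t)+C\delta\big)+8\exp(-\delta t^{d/2}).
\end{equation}

{\it Step 4: iteration.} By (\ref{sub}), $w(2t)\leq\sup_y\sum_{z_0}p_t(y,z_0)E\psi_t(z_0)$. Insert (\ref{mart}) and (\ref{g}). For the terms of (\ref{g}) that do not depend on $e$, use the first bound in (\ref{energy}). For the hitting probabilities, use $p_t(y,z_0)\leq Ct^{-d/2}$ and the second bound in (\ref{energy}). They contribute at most
\[
Cw(t/4)\,t^{-d/2}m(t)\leq C\delta\,w(t/4).
\]
Writing $s$ for $2t$, we arrive at
\[
w(s)\leq C_\delta\, s^{-\gamma}+C_1\delta\,w(s/8)\qquad\text{for }s\geq2t_0,
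\]
where $C_1$ depends only on $d$, and $C_\delta$ only on $d$ and $\delta$.

Let $b=2d/\varepsilon$ and choose $\delta$ with $C_1\delta\leq8^{-b}$. Since $w\leq1$ and $8^{\gamma-b}\leq1/2$, induction over the intervals $[2\cdot8^jt_0,\,2\cdot8^{j+1}t_0)$ yields
\[
w(s)\leq2C_\delta\, s^{-\gamma}+(2t_0/s)^b\qquad\text{for all }s>0.
\]
For $s\geq n/2$ we have $t_0/s\leq2s^{-\varepsilon}$, so the last term is at most $Cs^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use two independent copies of the construction above, one running forward from time~$n$ and one running backward from time~$0$. Let $\HH^+$ and $\HH^-$ be the corresponding $\sigma$-algebras. The rings in $[0,n]$ are independent of both copies.

Enumerate the labels seen in $\Lambda$ from time~$n$ on in the order of their first appearance, starting with those in $\Lambda$ at time $n$. Let $K^+(i,x)$ be the conditional probability, given $\HH^+$, that the $i$th label is at $x$ at time~$n$. Define $K^-(j,x)$ in the same way for the past, using positions at time~$0$. Given $\HH^+$ and $\HH^-$, the $i$th future label equals the $j$th past label with probability
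\[
K(i,j)=\sum_{x,x'}K^+(i,x)\,p_n(x,x')\,K^-(j,x').
\]

Fix $T>0$. Let $U$ be the set of positions at time $n+T$ of the labels seen during $[n,n+T]$. Let $V$ be the set of positions at time $-T$ of those seen during $[-T,0]$. The two parts of the record are functions of $(\HH^+,\eta_{n+T}|_U)$ and of $(\HH^-,\eta_{-T}|_V)$.

The configuration $\eta_{-T}$ is i.i.d.\ and independent of all Poisson processes. Given $\HH^\pm$, the sets $U$ and $V$ are fixed and $\eta_{n+T}=\eta_{-T}\circ\Pi$ with $\Pi$ admissible. Each of the two color vectors is conditionally i.i.d., and $\HH^+$ is independent of $\HH^-$. So the $\beta$-coefficient of the two pairs is the mean of the conditional coefficient of the color vectors. We apply Proposition~\ref{P1} and let $T\to\infty$, which gives
\begin{equation}\label{b1}
\beta(n)^2\leq16\,E\sum_{i,j}K(i,j)^2=16\tr(MP_nMP_n),
\end{equation}
where $M(x,x')=E\sum_iK^+(i,x)K^+(i,x')$. The same argument, with time $0$ in place of $-T$ and deterministic sets $V\uparrow\Z^d$, gives
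\begin{equation}\label{b2}
\beta^*(n)^2\leq16\tr(P_nMP_n).
\end{equation}

Let $T_k=2^kn$ and split $M=\sum_{k\geq0}M_k$ according to the time, counted from $n$, at which label $i$ first appears. The interval is $[0,T_0]$ for $k=0$ and $(T_k/2,T_k]$ for $k\geq1$. Each $M_k$ is positive semidefinite with non-negative entries. The rows of $K^+$ sum to~$1$, so the entries of $M_0+\dots+M_k$ sum to $m(T_k)$.

A label that first enters $\Lambda$ from $y$ at time $t$ has the row $x\mapsto\varphi^x_{t-}(y)$. For $k\geq1$ the compensation formula gives
\[
M_k(x,x')=\int_{T_k/2}^{T_k}{\sum_y}^{\partial}E\big[\varphi_t^x(y)\varphi_t^{x'}(y)\big]\,dt .
\]
By (\ref{sub}) with $s=T_k/4$, (\ref{mprime}) and Lemma~\ref{Lheat},
\[
\sum_{x\in S}M_k(x,x)\leq w(T_k/4)\,m(T_k)\leq C\,m(T_k)\,T_k^{-\gamma}.
\]
Taking $S$ to be a single site bounds the diagonal entries of $M_k$, and hence all its entries. Taking $S=\Z^d$ bounds its trace. The matrix $P_n$ is stochastic and a contraction on $\ell^2$. Therefore
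\begin{equation}\label{Mk}
\begin{aligned}
\sup_{x,x'}\,(P_nM_kP_n)(x,x')&\leq C\,m(T_k)\,T_k^{-d},\\
\tr(P_nM_kP_n)&\leq C\,m(T_k)\,T_k^{-d/2}.
\end{aligned}
\end{equation}
These bounds also hold for $k=0$, because the entries of $M_0$ sum to $m(n)$ and $p_n,p_{2n}\leq Cn^{-d/2}$.

The quantity $\tr(M_lP_nM_kP_n)$ is non-negative and symmetric in $k$ and $l$. Thus (\ref{b1})--(\ref{Mk}) yield
\[
\beta(n)^2\leq32\sum_{k}\sum_{l\leq k}\tr(M_lP_nM_kP_n)\leq C\sum_k\frac{m(T_k)^2}{T_k^{d}}
\]
and $\beta^*(n)^2\leq C\sum_km(T_k)T_k^{-d/2}$. As $m$ is non-decreasing, these sums are at most constant multiples of the stated integrals.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

The lower bounds come from occupation times. We treat $\beta$ and $\beta^*$ together. From now on, constants may depend on $d$, $\rho$ and $\Lambda$.

Assume without loss of generality that $0\in\Lambda$. For $T\geq2$, let $L_T^+(x)$ and $L_T^-(x)$ be the times that label $x$ spends at the origin during $[T,2T]$ and $[-2T,-T]$. Then $\|L_T^\pm\|_1=T$ and
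\[
\sigma_T^2:=E\|L_T^\pm\|_2^2=\int_0^T\!\!\int_0^Tp_{|t-s|}(0,0)\,ds\,dt\asymp
\begin{cases}T^{3/2},&d=1,\\ T\log T,&d=2,\\ T,&d\geq3.\end{cases}
\]
Let $v_T=L_T^+/\sigma_T$ and $B_T=\{x\colon|x|\leq\sqrt T\}$. We consider two cases:
\[
\text{(a)}\quad u_T=L_T^-/\sigma_T,\qquad\qquad\text{(b)}\quad u_T=|B_T|^{-1/2}\1_{B_T}.
\]
Put $X_T=\langle u_T,\xi-\rho\rangle$ and $Y_T=\langle v_T,\xi-\rho\rangle$. Then $Y_T=\sigma_T^{-1}\int_T^{2T}(\eta_t(0)-\rho)\,dt$. The variable $X_T$ is a function of the past record in case~(a), and of $\eta_0$ in case~(b). The families $(u_T)_T$, $(v_T)_T$ and $\xi$ are independent.

The number $r_T=\|u_T\|_1\|v_T\|_1T^{-d/2}$ is deterministic. In case~(a),
\begin{equation}\label{rT}
r_T\asymp1\ \ (d=1),\qquad r_T\asymp1/\log T\ \ (d=2),\qquad r_T\asymp T^{1-d/2}\ \ (d\geq3).
\end{equation}
In case~(b), $r_T$ has the order of the square root of these expressions.

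Let $\widetilde v_T$ be the vector $v_T$ indexed by the positions of the labels at time~$T$. It depends only on the rings in $[T,2T]$, and $v_T(x)=\widetilde v_T(\pi_Tx)$, where $\pi_T$ is the stirring permutation of $[0,T]$. Finally, let $f=\arctan$.

\begin{lem}\label{Lone}
In both cases, $\cov(f(X_T),f(Y_T))\geq c\,r_T$.
\end{lem}

\begin{proof}
Let $G^+$ be the event that $\|\widetilde v_T\|_2\leq A$ and that at least half of the mass of $\widetilde v_T$ lies within distance $A\sqrt T$ of the origin. We have $E\|\widetilde v_T\|_2^2=1$ and $E\widetilde v_T(x)=\sigma_T^{-1}\int_0^Tp_s(x,0)\,ds$. By Markov's inequality, $P(G^+)\geq1/2$ for a large constant $A\geq1$. Averaging over $\pi_T$ gives
\[
E[v_T(x)\1_{G^+}]=E[P_T\widetilde v_T(x)\1_{G^+}]\geq c\,\|v_T\|_1T^{-d/2}\qquad\text{for }x\in B_T .
\]
The same bound holds for $u_T$, with the analogous event $G^-$ in case~(a) and the sure event in case~(b). Hence $E[\langle u_T,v_T\rangle\1_{G^-\cap G^+}]\geq c\,r_T$.

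Let $\xi^\theta$ be as in Lemma~\ref{Lint} and put $Y_T^\theta=\langle v_T,\xi^\theta-\rho\rangle$. The covariance in question is the increment of $E[f(X_T)f(Y_T^\theta)]$ between $\theta=0$ and $\theta=1$. Condition on $u_T$ and $v_T$, which have finite support. All mixed differences in Lemma~\ref{Lint} are non-negative.

On $G^-\cap G^+$, Chebyshev's inequality shows that $|X_T|\leq A$ and $|Y_T^\theta|\leq A$ with conditional probability at least $1/2$. When this happens, the mixed difference at $x$ is at least $(1+4A^2)^{-2}u_T(x)v_T(x)$. Summing over $x$ and integrating over $\theta$ proves the claim.
\end{proof}

In the plane, about $\log n$ scales contribute equally and have to be combined.

\begin{lem}\label{Lmany}
If $d=2$, then $\beta(n)\geq c\,(\log n)^{-1/2}$ and $\beta^*(n)\geq c$ for all $n\geq2$.
\end{lem}

\begin{proof}
By monotonicity we may assume that $n$ is large. Let $N=\lceil\log n\rceil$ and $r=r_n$. Then $r\asymp1/N$ in case~(a) and $r\asymp N^{-1/2}$ in case~(b). For $1\leq k\leq N$, write $u_k$, $v_k$, $X_k$ and $Y^\theta_k$ for the quantities belonging to $T=4^kn$. Note that $r_T\asymp r$ for these $T$.

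{\it Moment bounds.} The same label is at the origin at times $t_1<\dots<t_j$ with probability $\prod_ip_{t_{i+1}-t_i}(0,0)$. We have $p_t(0,0)\asymp1/(1+t)$ and $\sum_{x\in B_T}p_t(x,0)\asymp\min(1,T/t)$. Integration gives, in both cases,
\begin{equation}\label{mom}
\begin{gathered}
E\langle u_k,v_l\rangle\asymp r\,2^{-|k-l|},\qquad
E\langle u_k,u_l\rangle+E\langle v_k,v_l\rangle\leq C\,2^{-|k-l|},\\
E\|u_k\|_3^3+E\|v_k\|_3^3\leq Cn^{-1/3}.
\end{gathered}
\end{equation}
Lemma~\ref{Lprod}, applied to two labels under $\pi_T$, shows that
\begin{align*}
E\big[\langle u_T,v_T\rangle^2\mid u_T,\widetilde v_T\big]
&\leq\langle u_T,P_T\widetilde v_T\rangle^2+\langle u_T^2,P_T(\widetilde v_T^{\,2})\rangle\\
&\leq Cr_T^2+CT^{-1}\|u_T\|_2^2\,\|\widetilde v_T\|_2^2 .
\end{align*}
Consequently
\begin{equation}\label{second}
E\langle u_k,v_k\rangle^2\leq Cr^2 .
\end{equation}

{\it The statistic.} Let
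\[
W^\theta=N^{-1/2}\sum_{k=1}^Nf(X_k)f(Y_k^\theta).
\]
We claim that $E|W^\theta|\leq C$ uniformly in $\theta$. Condition on $(u,v)=(u_k,v_k)_{k\leq N}$. The Efron--Stein inequality for the independent pairs $(\xi(x),\xi^\theta(x))$ gives
\[
\var(W^\theta\mid u,v)\leq CN^{-1}\Big\|\sum_k(u_k+v_k)\Big\|_2^2,
\]
and the right-hand side has bounded mean by (\ref{mom}).

The function $f$ is odd and has a bounded third derivative. Replacing the variables $\xi(x)-\rho$ one at a time by centered Gaussian variables of the same variance therefore gives $|E[f(X_k)\mid u]|\leq C\|u_k\|_3^3$. By Lemma~\ref{Lint}, the conditional covariance of $f(X_k)$ and $f(Y_k^\theta)$ lies between $0$ and $\langle u_k,v_k\rangle$. Thus
\[
E\big|E[W^\theta\mid u,v]\big|\leq C\sqrt N\,(n^{-1/3}+r)\leq C,
\]
which proves the claim.

{\it Interpolation.} Let $\Phi(X,Y)=f(W)$, where $W=N^{-1/2}\sum_kf(X_k)f(Y_k)$. At every point,
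\[
\frac{\partial^2\Phi}{\partial X_k\,\partial Y_l}\geq\frac{\1(k=l)}{\sqrt N}\,f'(W)f'(X_k)f'(Y_k)-\frac CN .
\]
The mixed difference of $\Phi$ at $x$ is the sum over $k,l$ of $u_k(x)v_l(x)$ times an average of this derivative. The average is over points $(X+su(x),Y^\theta+s'v(x))$ with $|s|,|s'|\leq1$.

Let $G_k$ be the event that $|W^\theta|$, $|X_k|$ and $|Y_k^\theta|$ are at most $A$, and that $\sum_l(\|u_l\|_\infty+\|v_l\|_\infty)\leq1$. On $G_k$ the product $f'(W)f'(X_k)f'(Y_k)$ is at least $c_A>0$ at all those points, and it is always non-negative. Lemma~\ref{Lint} gives
\[
\frac d{d\theta}Ef(W^\theta)\geq\frac{c_A'}{\sqrt N}\sum_kE[\langle u_k,v_k\rangle\1_{G_k}]-\frac CN\sum_{k,l}E\langle u_k,v_l\rangle .
\]

By the claim, (\ref{mom}) and $\|\cdot\|_\infty\leq\|\cdot\|_3$, we have $P(G_k^c)\leq C/A+CNn^{-1/9}$. For $A$ fixed and large enough, (\ref{mom}), (\ref{second}) and the Cauchy--Schwarz inequality give $E[\langle u_k,v_k\rangle\1_{G_k}]\geq cr$. Hence
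\[
Ef(W^1)-Ef(W^0)\geq c\,r\sqrt N-Cr .
\]

At $\theta=1$ the vectors $X$ and $Y^\theta$ have their true joint law. At $\theta=0$ they are independent with the same marginals. The left-hand side is therefore at most $\pi\beta(n)$ in case~(a) and at most $\pi\beta^*(n)$ in case~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The upper bounds in (i) and (ii) follow from Theorem~\ref{T1} with $\varepsilon=1/2$ and from (\ref{mt}). Since $|f|\leq\pi/2$, we have $\cov(f(X_n),f(Y_n))\leq\pi^2\alpha(n)$ in case~(a). Lemma~\ref{Lone} and (\ref{rT}) now give the lower bound in~(i), the bound $\alpha(n)\geq c/\log n$ for $d=2$, and $\inf_n\alpha(n)>0$ for $d=1$. Lemma~\ref{Lmany} gives the lower bound in~(ii).

For the rest of (iii), note that $(\eta_t)$ is mixing in the ergodic-theoretic sense. Indeed, the probability that two bounded space-time regions at time distance $t$ share a label tends to zero. For a stationary mixing sequence, the $\beta$-coefficients either tend to zero or are all equal to one \citep[Theorem~4.1]{Bra05}. We apply this to the pieces of the record over consecutive unit intervals.
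\end{proof}

\subsection{Proofs of Theorem~\ref{T3} and Proposition~\ref{P2}}

Let $Q_\eta$ be the law of $(Z_t)_{t\geq n}$ given $\eta_0=\eta$, and let $Q=EQ_\eta$. Then $\beta^*(n)=E\,d_{TV}(Q_\eta,Q)$. Convexity and the triangle inequality give
\begin{equation}\label{Dn}
\beta^*(n)\leq E D_n(\eta,\eta')\leq2\beta^*(n).
\end{equation}

Let $d\geq3$. Theorem~\ref{T1} and (\ref{mt}) give $\beta^*(n)\leq Cn^{1/2-d/4}$. Case~(b) of Lemma~\ref{Lone} gives the reverse inequality. Proposition~\ref{P2}(ii) follows from (\ref{Dn}), because $D_n$ is non-increasing in~$n$.

Let $d\leq2$. Lemmas~\ref{Lone} and~\ref{Lmany} show that $\inf_n\beta^*(n)>0$. We finish with the usual argument for zero-two laws; compare \citet{TvH14}. Put $h=\lim_nD_n$. By reverse martingale convergence, $h(\eta,\eta')$ is the total variation distance between the two laws on the tail $\sigma$-algebra of the record.

Let the two systems evolve independently. The Markov property and convexity show that $h(\eta_t,\eta_t')$ is a submartingale. It is bounded and stationary, so $h(\eta_t,\eta_t')=h(\eta_0,\eta_0')$ almost surely for each~$t$. The pair of systems is mixing. Hence $h$ equals a constant $h_0$ almost everywhere, and $h_0>0$ by (\ref{Dn}).

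Fix a typical pair $(\eta,\eta')$ and a tail event $G$ that is more likely under $\eta$ than under~$\eta'$. With positive probability, $G$ occurs for the first system and fails for the second. On this event, the conditional probabilities of $G$ given the evolution up to the integer time~$t$ converge to $1$ and $0$, respectively. Their difference is at most $h(\eta_t,\eta'_t)=h_0$. Thus $h_0=1$, which proves Proposition~\ref{P2}(i).

Finally, let $q_\eta$ be a jointly measurable density of the absolutely continuous part of $Q_\eta$ with respect to~$Q$. We have shown that $\min(q_\eta,q_{\eta'})=0$ holds $Q$-almost everywhere for almost every pair $(\eta,\eta')$. Since $\eta$ and $\eta'$ are independent and identically distributed, Fubini's theorem gives $q_\eta=0$ almost everywhere. So $\beta^*(n)=1$. \qed

\section{Some auxiliary results}\label{S5}

The first lemma is a form of Liggett's comparison with independent walks \citep[Proposition~VIII.1.7]{Lig85}.

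\begin{lem}\label{Lprod}
Run the stirring process on a subgraph of $\Z^d$. Let $X^1,\dots,X^k$ be the trajectories of distinct labels, each stopped at its first visit to a fixed, possibly empty, set~$D$. For every bounded $g\geq0$,
\[
E\prod_{i}g(X^i_t)\leq\prod_iE g(X^i_t).
\]
\end{lem}

\begin{proof}
Let $g_s(x)$ be the mean of $g$ at time $s$ for a single stopped walk from~$x$, and consider $\prod_ig_{t-s}(X^i_s)$ for $0\leq s\leq t$. For independent walks this would be a martingale. The two generators differ only when two unstopped labels sit at the ends $x,y$ of an edge.

Independent jumps across that edge change the product of the two factors at the mean rate $(g_{t-s}(x)-g_{t-s}(y))^2\geq0$. An exchange leaves it unchanged. All other factors are non-negative, so the process is a supermartingale.
\end{proof}

\begin{lem}\label{Ltwo}
{\rm(i)} Let $X,X'$ be the positions at time $t$ of two labels stirred on $\Z^d$ from $z\neq z'$. For bounded $g,h\geq0$,
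\[
E[g(X)h(X')]\leq\big(P_tg(z)+P_tg(z')\big)\big(P_th(z)+P_th(z')\big).
\]
{\rm(ii)} $E\exp(|I_t|)\leq\exp((e-1)m(t))$.
\end{lem}

\begin{proof}
(i) Denote the two factors on the right by $a$ and $b$. We may assume that both are positive. Lemma~\ref{Lprod} for the function $g+\lambda h$ and the inequality of arithmetic and geometric means give $\lambda E[g(X)h(X')]\leq(a+\lambda b)^2/4$. Take $\lambda=a/b$.

(ii) Apply Lemma~\ref{Lprod} to the backward trajectories, with $D=\Lambda$ and $g=\1_\Lambda$. This gives $P(A\subset I_t)\leq\prod_{z\in A}P(z\in I_t)$ for finite $A$. Expanding $\prod_z(1+(e-1)\1(z\in I_t))$ proves the claim.
\end{proof}

\begin{lem}\label{Lper}
Let $\Pi$ be admissible and $|A|=|B|=k$. With $\kappa_{A,B}=(\kappa(x,y))_{x\in A,\,y\in B}$,
\[
P(\Pi A=B)\leq\frac{k^k}{k!}\per\kappa_{A,B}\leq e^k\per\kappa_{A,B}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{Lprod} with $D=\emptyset$ to the factors of $\Pi$ one after another, starting with the last. Deterministic factors give equality. We obtain
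\[
E\prod_{x\in A}g(\Pi x)\leq\prod_{x\in A}\sum_y\kappa(x,y)g(y)
\]
for bounded $g\geq0$. Choose $g(y)=t_y>0$ on $B$ and $g=0$ elsewhere. The left-hand side is then $P(\Pi A=B)\prod_{y\in B}t_y$, so
\[
P(\Pi A=B)\leq\inf_{t>0}\frac{\prod_{x\in A}\sum_{y\in B}\kappa(x,y)t_y}{\prod_{y\in B}t_y}.
\]
The generalized van der Waerden inequality of \citet{Gur08}, applied to a product of linear forms, states that for every non-negative $k\times k$ matrix this infimum is at most $k^k/k!$ times the permanent.
\end{proof}

The last lemma is the standard interpolation formula for product measures.

\begin{lem}\label{Lint}
Obtain $\xi^\theta$ from $\xi$ by keeping each coordinate with probability $\theta$ and resampling it otherwise, independently over sites. If $\Psi(\cdot,\cdot)$ depends on finitely many coordinates, then
\[
\frac d{d\theta}E\Psi(\xi,\xi^\theta)=\rho(1-\rho)\sum_xE\big[\Delta_x\Delta_x'\Psi(\xi,\xi^\theta)\big].
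\]
Here $\Delta_x$ and $\Delta_x'$ are the increments when coordinate $x$ of the first and of the second argument, respectively, is changed from $0$ to~$1$.
\end{lem}

\begin{proof}
The pairs $(\xi(x),\xi^\theta(x))$ are independent. The law of each is affine in $\theta$, with derivative $\rho(1-\rho)(\delta_{(1,1)}-\delta_{(1,0)}-\delta_{(0,1)}+\delta_{(0,0)})$. The product rule gives the formula.
\end{proof}

\end{document}
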